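\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\usepackage[top=1.5in,bottom=1.5in,a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rea}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\suppt}{suppt}

\begin{document}

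\title[On the stability of the predual]{On the stability of the predual of the space of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that whenever $\Lip_0(M)$ is $(1+\eps)$-isomorphic to a dual Banach space, the predual induced by the isomorphism lies within $C\eps$ of the Lipschitz-free space $\F(M)$, where $C$ is a universal constant. The case $\eps=0$ is the recent solution of Weaver's unique predual problem. We deduce a theorem of Amir--Cambern type and show that in general the two preduals need not be isomorphic. We also prove that every Lipschitz-free space has an equivalent locally uniformly rotund norm.
\end{abstract}

\maketitle

Statements about the $w^*$ topology of the space $\Lip_0(M)$ of Lipschitz functions on a metric space $M$ refer to one particular predual, the Lipschitz-free space $\F(M)$. In their study of $w^*$-separability, L.~Candido, M.~C\'uth and B.~Vejnar \cite{CCV24} recall N.~Weaver's problem of whether any other choice is possible. The partial solution they quote \cite{Wea18} contained a gap (see the corrected version of \cite{Wea18}, and \cite{AV26}). The problem has now been solved by R.~Aliaga, M.~C\'uth and F.~Vico \cite{ACV26}: every linear isometry of $\Lip_0(M)$ onto a dual space is $w^*$-$w^*$ continuous. Nothing similar holds for isomorphisms. For instance, $\Lip_0(c_0(\omega_1))$ and $\Lip_0(C([0,\omega_1]))$ are isomorphic by \cite[Corollary 4]{CG23}, although exactly one of the corresponding Lipschitz-free spaces embeds into $\ell_\infty$, as observed in \cite{CCV24}.

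We show that the canonical predual is nevertheless \emph{stable}, and uniformly so over all metric spaces. Recall that an isomorphism $T:\Lip_0(M)\to Y^*$ is $w^*$-$w^*$ continuous if and only if $T^*(Y)=\F(M)$, both being regarded as subspaces of $\Lip_0(M)^*$.

\begin{thm}\label{thm:main}
Let $M$ be a metric space, $Y$ a Banach space, $\eps\geq0$, and let $T:\Lip_0(M)\to Y^*$ be a surjective isomorphism with $\|T\|\,\|T^{-1}\|\leq 1+\eps$. Put $V:=T^*(Y)$ and $C:=10^7$. Then for all $\phi\in V$ and $\mu\in\F(M)$,
\[
\dist(\phi,\F(M))\leq C\eps\|\phi\|\qquad\text{and}\qquad \dist(\mu,V)\leq C\eps\|\mu\|.
\]
\end{thm}

For $\eps=0$ this is the theorem of \cite{ACV26}, which is not used in the proof. The linear dependence on $\eps$ is optimal (see Remark~\ref{rem:linear}). If $\eps\leq 10^{-8}$, we obtain the following consequences:
\begin{itemize}
\item $\dens Y=\dens\F(M)$, and $Y$ embeds into $\ell_\infty$ whenever $B_{\Lip_0(M)}$ is $w^*$-separable (see Corollary~\ref{cor:dens});
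\item if $\F(M)$ is $1$-complemented in its bidual, then $T$ is close in norm to a $w^*$-$w^*$ continuous isomorphism, so $Y$ is isomorphic to $\F(M)$ (see Corollary~\ref{cor:amir});
\item if $X$ is an infinite-dimensional Banach space and $\Lip_0(X)$ is $(1+\eps)$-isomorphic to $\Lip_0(\ell_2)$, then $X$ is isomorphic to $\ell_2$ (see Corollary~\ref{cor:hilbert}).
\end{itemize}
These are in the spirit of the theorem of D.~Amir and M.~Cambern on isomorphisms of $C(K)$ spaces with small distortion \cite{Ami65,Cam67}. For general $M$, closeness cannot be upgraded to isomorphism: this fails for $M=C([0,\omega_1])$ and every $\eps>0$, see Theorem~\ref{thm:example}.

Theorem~\ref{thm:main} does not seem to be accessible by tracking the errors in an isometric argument. A strongly exposed point of $B_{\F(M)}$ belongs to every isometric predual, but there is no uniform modulus of exposure, and passing from a pair of points to well exposed pairs between them may cost a small error at each of infinitely many scales. We avoid the accumulation of errors by treating all scales at once, in a minimax argument on the set of almost geodesic chains between two fixed points.

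We add one more result valid for all metric spaces. The question recalled in \cite{CCV24} of whether Lipschitz-free spaces are Plichko asks for a structure one of whose main uses is the construction of locally uniformly rotund (LUR) norms. This consequence turns out to hold with no assumption at all, see Theorem~\ref{thm:lur}.

The paper is arranged as follows. Section~\ref{sec:james} bounds the discrepancy between the two $w^*$ topologies along pieces of rectifiable curves. Section~\ref{sec:chains}, which is the core of the paper, shows that a large discrepancy always produces such a piece. Theorem~\ref{thm:main}, its corollaries and the example are proved in Section~\ref{sec:preduals}, and Section~\ref{sec:lur} deals with LUR norms.

All Banach spaces are real and all metric spaces have a base point $0$. For the basic theory of Lipschitz-free spaces we refer to \cite{GK03}. We write $B(x,r)$ for the open ball, $\lambda$ for the Lebesgue measure on $\Rea$ and $\|f\|$ for the Lipschitz constant of $f$. For a pair $e=(u,v)$ of distinct points we put $|e|:=d(u,v)$ and $\Delta_ef:=f(v)-f(u)$. A functional on $\Lip_0(M)$ acts on an arbitrary Lipschitz function $f$ through $f-f(0)$.

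\section{James's argument and its consequences}\label{sec:james}

In this section and the next one, $M$, $T$, $V$ and $\eps$ are as in Theorem~\ref{thm:main}. We may assume that $M$ is complete. We may also assume that $0<\eps\leq 1$, because the theorem is trivial for $\eps>1$ and the case $\eps=0$ follows by letting $\eps\to0$.

Let $\tau:=\sigma(\Lip_0(M),V)$ be the topology transferred by $T$ from $(Y^*,w^*)$. Bounded sets are relatively $\tau$-compact, and
\begin{equation}\label{eq:norming}
\|f\|\leq(1+\eps)\sup_{\phi\in B_V}\phi(f),\qquad f\in\Lip_0(M).
\end{equation}
Hence
\begin{equation}\label{eq:lsc}
\text{a $\tau$-limit of $L$-Lipschitz functions is $(1+\eps)L$-Lipschitz.}
\end{equation}
Let $I$ be the set of all finite subsets of $M$. Fix an ultrafilter $\U$ on $I$ containing $\{i\in I\colon z\in i\}$ for every $z\in M$; the words ``almost all'' refer to $\U$. Given functions $(g_i)_{i\in I}$ with bounded Lipschitz constants, $\Lim g_i$ denotes the $\tau$-limit of $g_i-g_i(0)$ along $\U$.

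\begin{defin}
A \emph{null family} is a family $(f_i)_{i\in I}$ of nonnegative $1$-Lipschitz functions on $M$ such that $f_i$ vanishes on the set $i$. We denote by $\alpha$ the supremum of $\|\Lim f_i\|$ over all null families.
\end{defin}

Null families converge to zero pointwise, so $\alpha$ measures how far $\tau$ is from the canonical $w^*$ topology. Our goal is to prove that $\alpha\leq10^6\eps$. The main result of this section is the following.

\begin{prop}\label{prop:curve}
Assume that $\alpha>0$, and let $h=\Lim f_i$ for a null family $(f_i)$. Suppose there is a compact set $N\subset M$ such that
\begin{equation}\label{eq:fragment}
\lambda(h(N))>0\qquad\text{and}\qquad |h(p)-h(q)|\geq\tfrac{\alpha}{2}\,d(p,q),\quad p,q\in N.
\end{equation}
Then $\alpha\leq1200\eps$.
\end{prop}

We need two lemmas. The test function in the first one was used by Weaver \cite{Wea18} for convex metric spaces.

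\begin{lemma}\label{lem:ball}
Let $e=(u,v)$ be a pair of distinct points. Let $(g_i)$ be $L$-Lipschitz functions, almost all of which vanish on $B(u,2|e|)$. Then $|\Delta_e\Lim g_i|\leq2L\eps|e|$.
\end{lemma}

\begin{proof}
We may assume that $L=1$. Put $r:=|e|$ and $g:=d(\cdot,u)\wedge r$. If $g_i$ vanishes on $B(u,2r)$, then $g\pm\frac12g_i$ is $1$-Lipschitz. Indeed, only pairs with $p\in B(u,r)$ and $q\notin B(u,2r)$ need to be checked, and for those
\[
|g(p)-g(q)|=r-d(p,u)\leq\tfrac12\big(2r-d(p,u)\big)\leq\tfrac12d(p,q).
\]
By \eqref{eq:lsc} we obtain $r\pm\frac12\Delta_e\Lim g_i\leq(1+\eps)r$.
\end{proof}

The sum of a weakly unconditionally Cauchy series does not depend on the isometric predual in which it is computed. This fact underlies the work of G.~Godefroy and M.~Talagrand on unique preduals, see \cite{God89}. A quantitative version follows by adapting the argument of R.~C.~James \cite{Jam64} that $c_0$ is not distortable.

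\begin{lemma}\label{lem:james}
Let $(g_n)$ be Lipschitz functions such that $\|\sum c_ng_n\|\leq L\max|c_n|$ for all finitely supported $(c_n)$. Let $g$ be the pointwise sum of $\sum(g_n-g_n(0))$. Then
\[
\Big|\phi(g)-\sum_n\phi(g_n)\Big|\leq6L\eps,\qquad\phi\in B_V.
\]
\end{lemma}

\begin{proof}
We may assume that $L=1$ and $g_n(0)=0$. Put $t_m:=g-\sum_{n\leq m}g_n$. The sequence $(t_m)$ is bounded and weakly Cauchy, so it $\tau$-converges to some $k$. It suffices to show that $\|k\|\leq6\eps$.

Let $Q$ be the set of finite sums $\sum c_ng_n$ with $|c_n|\leq1$, and put $\kappa(s):=\sup_{q\in Q}\|sk+q\|$. If $q\in Q$ and $m$ is large, then $q+t_m$ is a pointwise limit of elements of $Q$, so $\|sk+q+t_m\|\leq\kappa(s)$. Letting $m\to\infty$ and using \eqref{eq:lsc} we get $\kappa(s+1)\leq(1+\eps)\kappa(s)$. Since $\kappa(0)\leq1$, it follows that $s\|k\|\leq\kappa(s)\leq(1+\eps)^s$ for $s\in\Nat$. The choice $s=\lceil1/\eps\rceil$ gives $\|k\|\leq\eps(1+\eps)^{1+1/\eps}\leq6\eps$.
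\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
The function $\sigma:=h/\alpha$ is $1$-Lipschitz, and $\sigma|_N$ has a $2$-Lipschitz inverse $\gamma:S\to N$, where $S:=\sigma(N)$. Let $[a,b]$ be the convex hull of $S$. For a Lipschitz function $g$ on $M$, let $\hat g$ be the function on $[a,b]$ which equals $g\circ\gamma$ on $S$ and is affine on the gaps of $S$. Put
\[
\Lambda(g):=\frac1{\lambda(S)}\int_S\hat g'\,d\lambda.
\]
Then $\|\hat g'\|_\infty\leq2\|g\|$ and $\Lambda(h)=\alpha$. If $|g(p)-g(q)|\leq c\,d(p,q)$ for all sufficiently close $p,q\in N$, then $|\Lambda(g)|\leq2c$. Moreover, $g\mapsto\hat g'$ turns bounded pointwise convergence into $w^*$-convergence in $L_\infty[a,b]$.

For $u\in L_\infty[a,b]$ put $Ru(z):=\int_{[a,b]\cap(-\infty,\sigma(z)]}u\,d\lambda$, so that $\|Ru\|\leq\|u\|_\infty$. The functions
\[
F_i:=f_i-f_i(\gamma(a))-R\hat f_i'
\]
are $3$-Lipschitz and vanish on $N$. We have $h=h_1+h_2$, where $h_1:=\Lim R\hat f_i'$ and $h_2:=\Lim F_i$.

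\medskip
\textbf{Step 1:} We show that $\|h_1\|\leq24\eps$.

Fix $\phi\in B_V$. By the Yosida--Hewitt theorem \cite{YH52} we have $\phi\circ R=m+m_s$, where $m\in L_1[a,b]$ and there are sets $A_1\supset A_2\supset\dots$ with $\lambda(A_n)\to0$ such that $m_s(u)=m_s(u1_{A_n})$ for all $u$ and $n$. Given $\|u\|_\infty\leq1$, apply Lemma~\ref{lem:james} to $g_n:=R(u1_{A_n\setminus A_{n+1}})$. The pointwise sum is $g=R(u1_{A_1})$ up to a constant, and $\phi(g)-\sum\phi(g_n)=m_s(u)$. Thus $\|m_s\|\leq6\eps$. Since $\hat f_i'\to0$ in the $w^*$ topology along $\U$, we obtain $|\phi(h_1)|=|\lim_\U m_s(\hat f_i')|\leq12\eps$. It remains to use \eqref{eq:norming}.

\medskip
\textbf{Step 2:} We show that $|\Lambda(h_2)|\leq1140\eps$.

We use an annular decomposition of the kind introduced by N.~Kalton \cite{Kal04}. For $n\in\Int$ let $\psi_n$ be the continuous function on $[0,\infty)$ which equals $1$ at $2^n$, vanishes outside $(2^{n-1},2^{n+1})$ and is affine on $[2^{n-1},2^n]$ and $[2^n,2^{n+1}]$. Then $\sum\psi_n(s)=1$ for $s>0$, and $\sum|\psi_n'(s)|\leq4/s$ almost everywhere. Put $\rho:=\dist(\cdot,N)$ and $\chi_n:=\psi_n\circ\rho$.

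If the functions $g_n$ are $1$-Lipschitz and vanish on $N$, then each finite sum $\sum\chi_ng_n$ is $5$-Lipschitz. Indeed, for $\rho(p)\leq\rho(q)$ its increment between $p$ and $q$ is at most
\[
\sum\chi_n(q)|g_n(q)-g_n(p)|+\rho(p)\sum|\chi_n(q)-\chi_n(p)|\leq5d(p,q).
\]
Consequently, for any indices $i_n\in I$ and any finitely supported $(c_n)$,
\begin{equation}\label{eq:annuli}
\Big\|\sum c_n\chi_nF_{i_n}\Big\|\leq15\max|c_n|.
\end{equation}
Put $k_n:=\Lim\chi_nF_i$. By \eqref{eq:lsc} we have $\|\sum c_nk_n\|\leq30\max|c_n|$. Let $k$ be the pointwise sum of $\sum k_n$.

Fix $\phi\in B_V$. Lemma~\ref{lem:james} gives
\[
\Big|\phi(F_i)-\sum_n\phi(\chi_nF_i)\Big|\leq90\eps,\qquad\Big|\phi(k)-\sum_n\phi(k_n)\Big|\leq180\eps.
\]
By \eqref{eq:annuli} we have $\sum_n\sup_i|\phi(\chi_nF_i)|\leq15$, so in the first inequality we may pass to the limit along $\U$ term by term. Hence $|\phi(h_2-k)|\leq270\eps$, and $\|h_2-k\|\leq540\eps$ by \eqref{eq:norming}.

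For fixed $m$, the functions $\sum_{|n|\leq m}\chi_nF_i$ are $15$-Lipschitz and vanish on $\{\rho\leq2^{-m-1}\}$. By Lemma~\ref{lem:ball}, the slope of $\sum_{|n|\leq m}k_n$ between sufficiently close points of $N$ is at most $30\eps$. Thus $|\Lambda(\sum_{|n|\leq m}k_n)|\leq60\eps$, and letting $m\to\infty$ we get $|\Lambda(k)|\leq60\eps$. Therefore $|\Lambda(h_2)|\leq2\cdot540\eps+60\eps$.

\medskip
The two steps give $\alpha=\Lambda(h_1)+\Lambda(h_2)\leq48\eps+1140\eps$.
\end{proof}

\section{Almost geodesic chains}\label{sec:chains}

Here we show that the hypothesis of Proposition~\ref{prop:curve} is satisfied as soon as $\alpha$ is large compared to $\eps$.

\begin{prop}\label{prop:chains}
Assume that $\alpha>10^6\eps$. Then there are a null family $(f_i)$ and a compact set $N\subset M$ such that $h=\Lim f_i$ satisfies \eqref{eq:fragment}.
\end{prop}

The proof occupies the rest of the section. Put $\eta:=1/100$. Choose a null family $(f_i)$ and points $x\neq y$ such that $h:=\Lim f_i$ satisfies
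\[
h(y)-h(x)\geq(1-\eta)\alpha\,d(x,y).
\]
Rescaling the metric, we may assume that $d(x,y)=1$.

A \emph{chain} from $p$ to $q$ is a finite sequence $p=z_0,\dots,z_m=q$ in which consecutive points are distinct. Its \emph{steps} are the pairs $(z_{j-1},z_j)$, always counted with multiplicity. For a chain $K$ and a set of pairs $U$, let $\nu_K(U)$ be the sum of $|e|$ over the steps $e$ of $K$ which belong to $U$. The sum over all steps is denoted by $\ell(K)$. Let $\K$ be the set of chains $K$ from $x$ to $y$ with $\ell(K)\leq1+\eta$.

\begin{defin}
A pair $e=(u,v)$ is \emph{below} a pair $e'=(u',v')$ if
\[
d(u,u')+5|e|\leq4|e'|.
\]
For $K,K'\in\K$ we put $b(K,K'):=\nu_K(\{e\colon e\text{ is below no step of }K'\})$.
\end{defin}

Thus $b(K,K')$ is small when $K$ runs close to $K'$ and has strictly shorter steps along most of its length. The key lemma says that one chain can do this against any prescribed random chain.

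\begin{lemma}\label{lem:response}
Let $K_1,\dots,K_n\in\K$ and $c_1,\dots,c_n\geq0$ with $\sum c_l=1$. Then there is $K\in\K$ such that $\sum_lc_l\,b(K,K_l)\leq3\eta$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We localize the null family near each $K_l$.

Let $\theta_l$ be the maximum of the functions $(4|e'|-d(\cdot,u'))^+$ over the steps $e'=(u',v')$ of $K_l$. It is $1$-Lipschitz, so $(f_i\wedge\theta_l)_{i\in I}$ is a null family. Hence $h_l:=\Lim(f_i\wedge\theta_l)$ satisfies $\|h_l\|\leq\alpha$.

Let $e'=(u',v')$ be a step of $K_l$. If $u'\in i$, then $f_i\leq d(\cdot,u')\leq\theta_l$ on $B(u',2|e'|)$, so the $2$-Lipschitz function $f_i-f_i\wedge\theta_l$ vanishes there. Lemma~\ref{lem:ball} gives $|\Delta_{e'}(h-h_l)|\leq4\eps|e'|$. Summing over $K_l$ we obtain
\begin{equation}\label{eq:local}
h_l(y)-h_l(x)\geq(1-\eta)\alpha-5\eps.
\end{equation}

\medskip
\textbf{Step 2:} We choose $K$ almost optimal for a discounted length.

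Put $\beta_l:=\theta_l/13$, $t:=\eta/2$ and
\[
w_l(p,q):=\min\{d(p,q),\beta_l(p)+\beta_l(q)\},\qquad\omega:=d-t\sum_lc_lw_l.
\]
Since $\beta_l$ is nonnegative and $1$-Lipschitz, $w_l$ is a pseudometric. Let $\varrho(p,q)$ be the infimum of $\sum_e\omega(e)$ over all chains from $p$ to $q$. Then $\varrho$ is a pseudometric and $\varrho\leq\omega$. Choose a chain $K$ from $x$ to $y$ with
\[
\sum_{e\in K}\omega(e)\leq\varrho(x,y)+\min\{\eps,\eta/4\}.
\]
Then $(1-t)\ell(K)\leq1+\eta/4$, so $K\in\K$. The numbers $\zeta_e:=\omega(e)-\varrho(e)$ satisfy $\sum_{e\in K}\zeta_e\leq\eps$, by the triangle inequality for $\varrho$.

\medskip
\textbf{Step 3:} Fix a step $e=(u,v)$ of $K$ and put
\[
L_e:=\{l\colon\theta_l(u)+\theta_l(v)\leq12|e|\}.
\]
We claim that
\begin{equation}\label{eq:exposed}
\sum_{l\in L_e}c_l\,\Delta_eh_l\leq\frac{13}{t}\big(\eps|e|+\zeta_e\big).
\end{equation}

For every $l$ we define a function $G_l$ with $\Delta_eG_l=w_l(e)$. If $l\notin L_e$, we put $G_l:=w_l(u,\cdot)$. If $l\in L_e$, we put $G_l:=G_l^v-G_l^u$, where
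\[
G_l^z:=\big(\beta_l(z)-\tfrac{12}{13}d(\cdot,z)\big)^+.
\]
In the latter case $\beta_l(u)+\beta_l(v)\leq\frac{12}{13}|e|$. So whenever $G_l^u(p)>0$ and $G_l^v(q)>0$, we have $G_l^u(p)+G_l^v(q)\leq\frac{12}{13}d(p,q)$. It follows that $G_l^u$ and $G_l^v$ are never both positive at a point, that $G_l$ is $\frac{12}{13}$-Lipschitz, and that $\Delta_eG_l=\beta_l(u)+\beta_l(v)=w_l(e)$.

Let $i\in I$ contain $u$ and $v$. Put $G_{l,i}:=G_l+\frac1{13}(f_i\wedge\theta_l)$ for $l\in L_e$, and $G_{l,i}:=G_l$ otherwise. We check that
\begin{equation}\label{eq:wLip}
|G_{l,i}(p)-G_{l,i}(q)|\leq w_l(p,q),\qquad p,q\in M.
\end{equation}
This is clear for $l\notin L_e$. For $l\in L_e$ the function $G_{l,i}$ is $1$-Lipschitz, so it suffices to show that $|G_{l,i}|\leq\beta_l$. This is obvious at points where $G_l$ vanishes. If $G_l^z(p)>0$ with $z\in\{u,v\}$, then $f_i(p)\leq d(p,z)$ gives
\[
|G_{l,i}(p)|\leq\beta_l(z)-\tfrac{12}{13}d(p,z)+\tfrac1{13}d(p,z)\leq\beta_l(p),
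\]
because $\beta_l$ is $\frac1{13}$-Lipschitz.

By \eqref{eq:wLip} and $\varrho\leq\omega$, the function $\varrho(u,\cdot)+t\sum_lc_lG_{l,i}$ is $1$-Lipschitz for almost all $i$. Taking the $\tau$-limit and using \eqref{eq:lsc} on the pair $e$, we obtain
\[
\varrho(e)+t\sum_lc_lw_l(e)+\frac t{13}\sum_{l\in L_e}c_l\,\Delta_eh_l\leq(1+\eps)|e|.
\]
The first two terms add up to $|e|-\zeta_e$, which proves \eqref{eq:exposed}.

\medskip
\textbf{Step 4:} We sum over the steps of $K$.

If $l\notin L_e$, then $\theta_l(z)>6|e|$ for an endpoint $z$ of $e=(u,v)$. So some step $e'=(u',v')$ of $K_l$ satisfies $4|e'|-d(z,u')>6|e|$, and then $e$ is below $e'$. For such $l$ we use the estimate $\Delta_eh_l\leq\alpha|e|$. Together with \eqref{eq:local} and \eqref{eq:exposed} this yields
\[
(1-\eta)\alpha-5\eps\leq\frac{13}t(2+\eta)\eps+\alpha\Big(1+\eta-\sum_lc_l\,b(K,K_l)\Big).
\]
Hence $\sum_lc_l\,b(K,K_l)\leq2\eta+5231\eps/\alpha\leq3\eta$.
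\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
\textbf{Step 1:} There is a positive linear functional $\E$ on $\ell_\infty(\K)$ with $\E1=1$ and
\begin{equation}\label{eq:mean}
\E\,b(\cdot,K')\leq3\eta,\qquad K'\in\K.
\end{equation}

Indeed, by Lemma~\ref{lem:response} the convex hull of the functions $b(\cdot,K')$ is disjoint from the open convex set $O:=\{\varphi\in\ell_\infty(\K)\colon\inf\varphi>3\eta\}$. Separate the two sets by a nonzero functional $\E$ which is larger on $O$. Since $O$ is stable under adding nonnegative functions, $\E$ is positive. After normalization we have $\inf_O\E\leq3\eta$, and \eqref{eq:mean} follows.

Averaging $\nu_K$ over $K$ with respect to $\E$, we obtain a finitely additive positive measure $\nu$ defined on all sets of pairs.

\medskip
\textbf{Step 2:} For every $r>0$ there is a finite set $A\subset M$ such that
\begin{equation}\label{eq:tight}
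\nu\big(\{e=(u,v)\colon|e|\leq r,\ \dist(u,A)\leq4r\}\big)\geq1-76\eta.
\end{equation}

Call a pair $e$ \emph{long} if $|e|>r$ and \emph{short} otherwise. Put $\xi:=d(\cdot,x)$. For $e=(u,v)$ let $J(e)$ be the smallest closed interval with endpoints in $r\Int$ which contains $[\xi(u)-5|e|,\xi(u)+5|e|]$. If $e$ is long, then $\lambda(J(e))\leq12|e|$. If $e$ is below a long pair $e'=(u',v')$, then every point of $J(e)$ is at distance less than $4|e'|+r<5|e'|$ from $\xi(u')$, so $J(e)\subsetneq J(e')$.

For $K\in\K$ let $\mathcal J(K)$ be the set of intervals $J(e)$, where $e$ is a long step of $K$, and let $W(K)$ be their union. Only finitely many intervals occur in $\bigcup_{K\in\K}\mathcal J(K)$. For each such interval $J$, let $m_J(K)$ be the total length of the long steps $e$ of $K$ with $J(e)=J$. Put $n_J(K):=0$ if $J$ is a proper subset of a member of $\mathcal J(K)$, and $n_J(K):=1$ otherwise. Define
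\[
b_r(K,K'):=\sum_Jm_J(K)\,n_J(K').
\]
A long pair can only be below a long pair, so $b_r\leq b$. Using \eqref{eq:mean} and then averaging over $K'$, we obtain
\begin{equation}\label{eq:fubini}
\sum_J(\E m_J)(\E n_J)\leq3\eta.
\end{equation}

The set $W(K)$ is covered by the maximal members of $\mathcal J(K)\cup\mathcal J(K')$. Each of these equals $J(e)$ for a step $e$ which is counted in $b_r(K,K')$ or in $b_r(K',K)$. Therefore
\[
\lambda(W(K))\leq12\big(b_r(K,K')+b_r(K',K)\big).
\]
Apply $\E$ first in $K$ and then in $K'$. As the sum over $J$ is finite, both terms in the bracket give the left-hand side of \eqref{eq:fubini}. Thus $\E\lambda(W(\cdot))\leq72\eta$, and we may fix $K'\in\K$ with $\lambda(W(K'))\leq73\eta$.

Let $U$ be the set of pairs which are below a short step of $K'$. Given $K\in\K$, the intervals with endpoints $\xi(u)$ and $\xi(v)$, where $e=(u,v)$ runs over the steps of $K$, cover $[0,1]$. Such an interval has length at most $|e|$, and it lies in $W(K')$ if $e$ is below a long step of $K'$. Hence
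\[
1\leq73\eta+b(K,K')+\nu_K(U).
\]
By \eqref{eq:mean} we get $\nu(U)\geq1-76\eta$. This proves \eqref{eq:tight}, with $A$ the set of points of $K'$.

\medskip
\textbf{Step 3:} We find chains which concentrate near a compact set.

Let $A_j$ and $U_j$ be the finite set and the set of pairs from \eqref{eq:tight} for $r=2^{-j}$, $j\in\Nat$. Choose $m_j\geq j$ such that $D_j:=U_j\cup\dots\cup U_{m_j}$ satisfies
\[
\nu(D_j)\geq\sup_m\nu(U_j\cup\dots\cup U_m)-2^{-j}\eta.
\]
For $j<n$ we have $\nu(D_n\setminus D_j)=\nu(D_n\cup D_j)-\nu(D_j)\leq2^{-j}\eta$. Thus
\[
\nu(D_1\cap\dots\cap D_n)\geq\nu(D_n)-\eta\geq1-77\eta>\tfrac15.
\]
Pick $K_n\in\K$ with $\nu_{K_n}(D_1\cap\dots\cap D_n)\geq\frac15$, and call the steps of $K_n$ in this intersection \emph{selected}. They have length at most $2^{-n}$. For each $j\leq n$, their initial points lie within $4\cdot2^{-j}$ of the finite set $A_j\cup\dots\cup A_{m_j}$. Consequently the initial points of all the selected steps of all the chains $K_n$ form a totally bounded set, whose closure is compact.

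\medskip
\textbf{Step 4:} We pass to the limit.

Parametrize $K_n$ by length, that is, assign to each of its points the total length of the preceding steps. Let $E_n\subset[0,1+\eta]$ be the union of the closed intervals corresponding to the selected steps. Let $H_n:[0,1+\eta]\to\Rea$ be the piecewise affine interpolation of the values of $h$ along $K_n$, constant after $\ell(K_n)$. The functions $H_n$ are $\alpha$-Lipschitz. Passing to a subsequence, we may assume that $H_n\to H$ uniformly and that $E_n\to E$ in the Hausdorff metric, with $E$ compact. Then $\lambda(E)\geq\frac15$.

For $s\in E$ choose selected steps of $K_n$ whose initial parameters tend to $s$. Let $\gamma(s)$ be the limit of their initial points along a fixed free ultrafilter on $\Nat$; it exists by Step 3. Then $\gamma:E\to M$ is $1$-Lipschitz and $h\circ\gamma=H$ on $E$.

The function $\varphi:=\alpha-H'$, extended by zero outside $[0,1+\eta]$, is nonnegative and
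\[
\int\varphi\,d\lambda=(1+\eta)\alpha-\big(h(y)-h(x)\big)\leq2\eta\alpha.
\]
Let $\Omega$ be the union of all open intervals on which the mean value of $\varphi$ exceeds $\alpha/2$. By the one-dimensional maximal inequality, which holds with constant $2$, we have $\lambda(\Omega)\leq8\eta$. So $E':=E\setminus\Omega$ is a compact set of positive measure. For $s<s'$ in $E'$ the mean value of $\varphi$ on $(s,s')$ is at most $\alpha/2$, whence
\[
h(\gamma(s'))-h(\gamma(s))\geq\tfrac\alpha2(s'-s)\geq\tfrac\alpha2\,d(\gamma(s),\gamma(s')).
\]
Thus $N:=\gamma(E')$ satisfies \eqref{eq:fragment}.
\end{proof}

\section{Almost isometric preduals}\label{sec:preduals}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:curve} and~\ref{prop:chains} together give $\alpha\leq10^6\eps$.

Let $\phi\in B_V$ and $s<\dist(\phi,\F(M))$. For $i\in I$, the distance from $\phi$ to the finite-dimensional space $\Span\delta(i)$ equals the norm of $\phi$ on $\{f\in\Lip_0(M)\colon f|_i=0\}$. So there is $f_i\in B_{\Lip_0(M)}$ vanishing on $i$ with $\phi(f_i)>s$. Both $(f_i^+)$ and $(f_i^-)$ are null families, hence
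\[
s\leq\phi(\Lim f_i^+)-\phi(\Lim f_i^-)\leq2\alpha.
\]
Thus $\dist(\phi,\F(M))\leq2\alpha\leq C\eps$.

Now let $\mu\in B_{\F(M)}$. Choose $\Psi\in B_{\Lip_0(M)^{**}}$ vanishing on $V$ with $\Psi(\mu)=\dist(\mu,V)$. Put $f:=\Psi|_{\F(M)}\in B_{\Lip_0(M)}$. The functional $\Psi-f$ has norm at most $2$ and vanishes on $\F(M)$. By the first part, $|\phi(f)|=|(\Psi-f)(\phi)|\leq4\alpha$ for every $\phi\in B_V$. Using \eqref{eq:norming} we obtain $\dist(\mu,V)=\mu(f)\leq8\alpha\leq C\eps$.
\end{proof}

\begin{remark}\label{rem:linear}
The order of the estimate cannot be improved, even for $\Lip_0(\Nat)=\ell_\infty$ and $Y=\ell_1$. Let $\psi\in\ell_\infty^*$ be the limit along a free ultrafilter, and put $Tf:=f+s\psi(f)e_1$ for $s>0$. Then $\|T\|\,\|T^{-1}\|\leq(1+s)^2$, while $T^*e_1=e_1+s\psi$ has norm $1+s$ and distance $s$ from $\ell_1$.
\end{remark}

In the next two corollaries we keep the assumptions and notation of Theorem~\ref{thm:main}. By \cite{CCV24}, the ball $B_{\Lip_0(M)}$ is $w^*$-separable if and only if $M$ embeds isometrically into $\ell_\infty$.

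\begin{cor}\label{cor:dens}
If $\eps\leq10^{-8}$, then $\dens Y=\dens\F(M)$. If moreover $B_{\Lip_0(M)}$ is $w^*$-separable, then $Y$ is isomorphic to a subspace of $\ell_\infty$.
\end{cor}

\begin{proof}
Let $D\subset\F(M)$ be dense, and for $\mu\in D$ pick $\phi_\mu\in V$ with $\|\mu-\phi_\mu\|\leq\frac15\|\mu\|$. Every unit vector $\phi\in V$ is within $\frac15$ of some $\mu\in D$, and hence within $\frac12$ of $\phi_\mu$. By the Riesz lemma, the vectors $\phi_\mu$ span a dense subspace of $V$. So $\dens Y\leq\dens\F(M)$, and the reverse inequality is symmetric.

If $(f_n)$ is $w^*$-dense in $B_{\Lip_0(M)}$, then for $\phi$ and $\mu$ as above we have $\sup_n|\phi(f_n)|\geq\|\mu\|-\frac15\geq\frac35$. Hence $\phi\mapsto(\phi(f_n))_n$ embeds $V$ into $\ell_\infty$.
\end{proof}

\begin{cor}\label{cor:amir}
Let $Q$ be a projection of $\F(M)^{**}$ onto $\F(M)$, and assume that $s:=(1+\|Q\|)C\eps\leq\frac12$. Then there is a $w^*$-$w^*$ continuous surjective isomorphism $S:\Lip_0(M)\to Y^*$ with $\|S-T\|\leq s\|T\|$. Moreover, $Y$ is $(1+\eps)\frac{1+s}{1-s}$-isomorphic to $\F(M)$.
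\end{cor}

\begin{proof}
For $\phi\in V$ we have $\|\phi-Q\phi\|\leq(1+\|Q\|)\dist(\phi,\F(M))\leq s\|\phi\|$. So $Q|_V$ is an isomorphic embedding with distortion at most $\frac{1+s}{1-s}$. For $\mu\in B_{\F(M)}$ we have $\dist(\mu,Q(V))\leq\|Q\|\dist(\mu,V)\leq\frac12$, so $Q(V)=\F(M)$ by the Riesz lemma. Let $S$ be the adjoint of $QT^*|_Y:Y\to\F(M)$. Then $(Sf-Tf)(y)=(QT^*y-T^*y)(f)$, which gives the estimate of $\|S-T\|$.
\end{proof}

One may take $\|Q\|=1$ whenever $\F(M)$ is a dual space. By a result of M.~C\'uth and O.~Kalenda \cite{CK26}, one may also do so when $M$ is a nonempty open convex subset of a separable Hilbert space. They further prove that if $X$ is an infinite-dimensional Banach space and $\F(X)$ is isomorphic to $\F(\ell_2)$, then $X$ is isomorphic to $\ell_2$. Corollary~\ref{cor:amir} with $M=\ell_2$ and $Y=\F(X)$ therefore gives the following.

\begin{cor}\label{cor:hilbert}
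Let $X$ be an infinite-dimensional Banach space such that $\Lip_0(X)$ is $(1+10^{-8})$-isomorphic to $\Lip_0(\ell_2)$. Then $X$ is isomorphic to $\ell_2$.
\end{cor}

The projection in Corollary~\ref{cor:amir} cannot be dispensed with. To see this we use a pull-back, as in \cite{Kal11} and \cite{CCV24}. Recall that a Banach space has the separable complementation property (SCP) if each of its separable subspaces lies in a complemented separable subspace. By Sobczyk's theorem, every copy of $c_0$ in such a space is complemented.

\begin{thm}\label{thm:example}
Let $M=C([0,\omega_1])$. For every $\eps>0$ there is a Banach space $Y$ such that $Y^*$ is $(1+\eps)$-isomorphic to $\Lip_0(M)$ and $Y$ is not isomorphic to $\F(M)$.
\end{thm}

\begin{proof}
Put $X:=\F(M)$. The space $M$ has a projectional skeleton, so $X$ has one as well by \cite[Proposition 2.8]{HQ22}, and thus $X$ has SCP. Since $M$ contains $c_0$, so does $X$ by \cite[Theorem 3.1]{GK03}. Hence $X=X_0\oplus X_1$, with an isomorphism $U:c_0\to X_0$.

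Let $q:\ell_\infty\to\ell_\infty/c_0$ be the quotient map. As $\dens M=\omega_1$, there is an isometric linear embedding $j:M\to\ell_\infty/c_0$ by \cite{Par63}. Let $A:X\to\ell_\infty/c_0$ be the operator with $A\circ\delta=j$. If we had $A=q\tilde A$ for an operator $\tilde A:X\to\ell_\infty$, then $\tilde A\circ\delta$ would be a bi-Lipschitz embedding of $M$ into $\ell_\infty$, contrary to \cite[Theorem 4.2]{Kal11}. The restriction $A|_{X_0}$ does lift to $\ell_\infty$ by Sobczyk's theorem, so $A|_{X_1}$ does not. This means that $c_0\oplus\{0\}$ is not complemented in
\[
PB:=\{(z,\mu)\in\ell_\infty\oplus_\infty X_1\colon qz=A\mu\}.
\]
Thus $PB$ fails SCP and is not isomorphic to $X$.

For $t>0$ consider the isomorphic copy of $PB$ given by
\[
Y:=\{tU^{**}z+\mu\colon(z,\mu)\in PB\}\subset X^{**},
\]
with the norm of $X^{**}$. Let $T:X^*\to Y^*$ be the canonical map, so that $\|T\|\leq1$.

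The map $T$ is surjective. Indeed, given $y^*\in Y^*$, choose $f_0\in X^*$ which agrees with $y^*$ on $X_0\subset Y$. Then $y^*-Tf_0$ factors through the surjection $tU^{**}z+\mu\mapsto\mu$ of $Y$ onto $X_1$, whose kernel is $X_0$. Hence it equals $Tf_1$ for some $f_1\in X^*$ vanishing on $X_0$.

Finally, let $k$ be the norm of the projection of $X$ onto $X_1$. Let $f\in X^*$ and $\mu=\mu_0+\mu_1\in B_X$, where $\mu_0\in X_0$ and $\mu_1\in X_1$. Choose $z\in\ell_\infty$ with $qz=A\mu_1$ and $\|z\|\leq k+1$, and obtain $z_n$ from $z$ by replacing the first $n$ coordinates with zeros. Then $\mu+tU^{**}z_n\in Y$, and $\langle z_n,U^*f\rangle\to0$ because $U^*f\in\ell_1$. Therefore $f(\mu)\leq(1+t(k+1)\|U\|)\|Tf\|$. For small $t$ we get $\|T^{-1}\|\leq1+\eps$.
\end{proof}

\section{Locally uniformly rotund norms}\label{sec:lur}

This section is independent of the previous ones. A norm is LUR if $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$ imply $x_n\to x$.

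\begin{thm}\label{thm:lur}
For every metric space $M$, the space $\F(M)$ has an equivalent LUR norm. In particular, so does every Banach space with the lifting property in the sense of \cite{GK03}.
\end{thm}

We use the theorem of A.~Molt\'o, J.~Orihuela and S.~Troyanski \cite{MOT97,MOTV09}. It says that a Banach space $X$ has an equivalent LUR norm if for every $s>0$ it is covered by countably many sets $X_n$ such that each point of $X_n$ lies in an open half-space $H$ with $\diam(H\cap X_n)\leq s$. The idea of verifying this by means of convex functions instead of linear functionals comes from \cite{MOTV09}.

\begin{proof}[Proof of Theorem~\ref{thm:lur}]
We may assume that $M$ is complete. Let $\B$ be a base of nonempty open sets which is the disjoint union of discrete families $\B_k$, $k\in\Nat$ (see \cite[Theorem 4.4.3]{Eng}). Fix a linear order on $\B$ and points $z_U\in U$, $U\in\B$. For $U\in\B_k$ define a seminorm on $\F(M)$ by
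\[
p_U(\mu):=2^{-k}\sup\{\mu(f)\colon f\in B_{\Lip_0(M)},\ f=0\text{ outside }U\}.
\]
A sum of $1$-Lipschitz functions vanishing outside pairwise disjoint sets is $2$-Lipschitz. Hence $\sum_Up_U(\mu)\leq2\|\mu\|$.

By \cite[Section 2]{APPP20}, each $\mu$ lies in the closed linear span of $\delta(\suppt\mu)$, and every neighborhood of a point of $\suppt\mu$ contains the support of some $f\in\Lip_0(M)$ with $\mu(f)\neq0$. Consequently,
\begin{equation}\label{eq:span}
\mu\in\overline{\Span}\{\delta(z_U)\colon p_U(\mu)>0\}.
\end{equation}

For a finite set $A\subset\B$ put $p_A:=\sum_{U\in A}p_U$. Fix $s>0$. Given $n\in\Nat$ and rationals $a,r_1,\dots,r_n$, let $X(a,r_1,\dots,r_n)$ consist of those $\mu$ for which there is exactly one $n$-element set $A(\mu)=\{U_1<\dots<U_n\}$ with $p_{A(\mu)}(\mu)>a$, and this set satisfies
\[
\Big\|\mu-\sum_{j=1}^nr_j\delta(z_{U_j})\Big\|<\frac s2.
\]
These countably many sets cover $\F(M)\setminus\{0\}$. Indeed, given $\mu\neq0$, take $A:=\{U\colon p_U(\mu)\geq c\}$, where $c>0$ is so small that $\mu$ is at distance less than $s/2$ from $\Span\{\delta(z_U)\colon U\in A\}$; this is possible by \eqref{eq:span}. Since $(p_U(\mu))_U$ is summable, $A$ is finite and $p_A(\mu)$ is strictly larger than the supremum of $p_{A'}(\mu)$ over the other sets $A'$ of the same size.

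Let $\mu\in X':=X(a,r_1,\dots,r_n)$. By the Hahn--Banach theorem there is a continuous linear functional $f\leq p_{A(\mu)}$ with $f(\mu)=p_{A(\mu)}(\mu)>a$. If $\mu'\in X'$ and $f(\mu')>a$, then $p_{A(\mu)}(\mu')>a$, so $A(\mu')=A(\mu)$. Thus $X'\cap\{f>a\}$ lies in a ball of radius $s/2$, as required.

The last assertion holds because a space $X$ with the lifting property embeds into $\F(X)$.
\end{proof}

\section{Concluding remarks}

We list some questions which our arguments leave open.
\begin{itemize}
\item We have made no effort to optimize $C$. What is the largest $\eps$ for which Corollaries~\ref{cor:dens} and~\ref{cor:hilbert} remain true?
\item The example in Theorem~\ref{thm:example} is nonseparable. Suppose that $M$ is separable and $Y^*$ is sufficiently close to $\Lip_0(M)$. Must $Y$ be isomorphic to $\F(M)$?
\item If the Banach--Mazur distance between $Y^*$ and $\Lip_0(M)$ equals $1$, then by Theorem~\ref{thm:main} the space $\Lip_0(M)^*$ contains almost isometric copies of $Y$ arbitrarily close to $\F(M)$. We do not know whether $Y$ must then be isomorphic to $\F(M)$.
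\end{itemize}

\end{document}
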